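\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\nil}{\mathsf n}
\newcommand{\SL}{\operatorname{SL}(2,\R)}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Individual exponents of cyclic covers]{Individual Lyapunov exponents of cyclic covers with small angles}
\author{Claude}
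\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute asymptotically every Lyapunov exponent of the Kontsevich--Zorich cocycle on a family of irreducible $\SL$-invariant subbundles of the Hodge bundle, of arbitrary signature $(p,q)$. The subbundles are eigenspaces of cyclic covers of tori, with $p$ branch points of angle $2\pi S/p$ and $q$ branch points of angle $-2\pi S/q$. When first $S\to0$ and then $\min(p,q)\to\infty$, the $k$-th exponent is asymptotic, uniformly in $k$, to
$$
S\,\frac{p+q+1-2k}{2\sqrt{pq\,(p+q-k)}}\,\frac{\Gamma(k-\frac12)}{\Gamma(k)}\,.
$$
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Mark $n=p+q\ge3$ points on a flat torus, with $p\ge q\ge 1$, and fix a small rational number $S>0$. Take a cyclic cover whose monodromy is $e^{2\pi iS/p}$ around each of the first $p$ points and $e^{-2\pi iS/q}$ around each of the others. As the torus and the points vary, the covers fill an $\SL$-invariant locus of translation surfaces. The eigenspace of the deck group for the defining character is an irreducible invariant subbundle of the Hodge bundle, of signature $(p,q)$. Its Lyapunov spectrum consists of $\pm\lambda_1,\dots,\pm\lambda_q$ and $p-q$ zeros. For large $q$ and small $S$ this spectrum turns out to begin with
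$$
\lambda_1\approx\frac{\sqrt\pi}{2}\,S\sqrt{\frac1p+\frac1q}\,,\qquad
\lambda_1:\lambda_2:\lambda_3:\lambda_4\approx 1:\frac12:\frac38:\frac5{16}\,.
$$
For $p=q$ the smallest positive exponents are close to $S/2q^2$, $3S/2q^2$, $5S/2q^2$, and so on.

The individual exponents of the Hodge bundle are the deviation rates of ergodic averages of translation flows \cite{Forni,Zorich}, and the problem of studying them one by one is posed in \cite{Zorich}. Their qualitative theory is well developed. Avila and Viana \cite{AV} proved that the spectrum of a stratum is simple. Filip \cite{Filip}, following Forni, Matheus and Zorich \cite{FMZ,FMZ2}, showed that the monodromy group determines the number of zero exponents. The \emph{sum} of the positive exponents of an invariant subbundle is a degree, by the formula of Kontsevich \cite{K,Forni,FMZ}, and can be evaluated \cite{EKZ}.

Individual values are known when the Hodge bundle splits into pieces with only one unknown exponent each. This is the case for the Teichm\"uller curves of Bouw and M\"oller \cite{BM} and for cyclic and abelian covers of the sphere with four branch points \cite{EKZcyc,Wright}. On an irreducible piece with several unknown exponents one has the formula for partial sums of \cite{Forni,FMZ}, but it contains the Oseledets subspace, whose position is not known. One also has the lower bound by degrees conjectured by Yu \cite{Yu} and proved by Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ}; see \cite{YZ} for recent work on it. That bound shows that each fixed $\lambda_k$ tends to $1$ on hyperelliptic components of large genus. We know of no such pieces for which all the exponents had been computed, even asymptotically.

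In this paper we carry out this computation for the subbundles above. We evaluate the partial sums (Theorem~\ref{th:sums} in \S\ref{ss:sums}),
$$
\lambda_1+\dots+\lambda_k\approx S\sqrt{\frac{k(n-k)}{pq}}\,,
$$
with a relative error $O(1/k)$ as $S\to0$. Our main result (Theorem~\ref{th:main} in \S\ref{ss:main}) gives each exponent:
\begin{equation}\label{eq:main}
\lambda_k\approx S\,L_k\,,\qquad
L_k:=\frac{n+1-2k}{2\sqrt{pq\,(n-k)}}\,\frac{\Gamma(k-\frac12)}{\Gamma(k)}\,.
\end{equation}
Here the relative error tends to zero, uniformly in $1\le k\le q\le p$, when first $S\to0$ and then $q\to\infty$. It follows that $\lambda_1$ is not an algebraic function of the ramification data (Corollary~\ref{cor:alg}). The result is asymptotic. It gives no exact value for a fixed cover and no rate in $S$, and it does not apply to strata.

The proof has two parts. First we show that, as $S\to0$, the second fundamental form concentrates on a set of measure of order $S$, where a certain line bundle on the torus is nearly trivial. On this set the variation of Hodge structure converges to an explicit nilpotent orbit. Then we deal with the Oseledets subspace. It stays parallel when a branch point moves horizontally, and in the limit such a motion rotates one coordinate of $\C^n$. The limit law of the subspace is therefore invariant under diagonal unitary matrices. Averaged over these matrices, the formula for partial sums hardly depends on the subspace.

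The last mechanism is the one that makes isotropic products of random matrices solvable, as in the work of Newman \cite{Newman}. Our description of the cohomology is that of elliptic hypergeometric integrals, and the connection of \S\ref{ss:GM} is a form of the Knizhnik--Zamolodchikov--Bernard equation \cite{FV,MW,GP}. We derive the formulas that we need.

In \S2 we define the subbundles and compute their Hodge product, connection and curvature. In \S3 we pass to the limit $S\to0$ in the formula for partial sums. In \S4 we evaluate the limit. Appendix~\ref{app:phases} contains a moment estimate, and Appendix~\ref{app:irr} contains the proof of irreducibility.

\section{The Hodge bundle of a cyclic cover}

\subsection{The Kontsevich--Zorich cocycle}
Fix integers $p\ge q\ge1$ and a rational number $0<S<1/2$. Put $n=p+q$ and
$$
b_j=1/p\quad(j\le p),\qquad b_j=-1/q\quad(j>p),\qquad a_j=Sb_j\,.
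$$
Let $N$ be the least common denominator of the $a_j$. Then $N\ge1/S$.

Let $\cM$ be the space of triples $(\Lambda,Z,\rho)$. Here $\Lambda\subset\C$ is a lattice of covolume one, $Z=(z_1,\dots,z_n)$ consists of distinct points of $T=\C/\Lambda$, and $\rho$ is a character of $\pi_1(T\setminus Z)$ with $\rho^N=1$ and with value $e^{2\pi ia_j}$ on the loop around $z_j$. As $\sum a_j=0$, there are $N^2$ such characters. The character $\rho$ defines a connected cyclic cover $X\to T$ of degree $N$, and the pullback of $dz$ makes $X$ a translation surface. Let $\mu$ be the probability measure on $\cM$ under which $\Lambda$ has the Haar law, the $z_j$ are independent and uniform, and $\rho$ is uniform.

The group $\SL$ preserves $\mu$. Let $P$ be the subgroup generated by
$$
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
$$
Moving one point $z_j$ horizontally or vertically, with $\rho$ carried along, is a measure preserving flow defined almost everywhere. The horizontal motions and $P$ generate an action of the solvable group $P\ltimes\R^n$.

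Dragging $z_j$ around a cycle of $T$ multiplies the value of $\rho$ on a dual cycle by $e^{\pm2\pi ia_j}$, so $\cM$ is connected. By Mautner's argument, a $g_t$-invariant function is invariant under both horocycle flows and under all motions of the points. It is then locally constant. Hence $g_t$ is ergodic.

Let $H\subset H^1(X,\C)$ be the eigenspace of the deck group for $\rho$. Since no $a_j$ is an integer, $H$ is the cohomology of $\rho$-valued forms on $T\setminus Z$, with or without compact supports, and $\dim H=n$. Parallel transport on $H$ is defined up to a deck transformation. This is a scalar of modulus one and plays no role. We normalize the Hermitian intersection form by
$$
Q(c,c')=\frac S\pi\cdot\frac i2\int_Tc\wedge\overline{c'}\,.
$$
The squared Hodge norm $\|c\|^2$ equals $Q$ on $H^{1,0}$ and $-Q$ on $H^{0,1}$. Lemma~\ref{lm:log} below shows that $Q$ has signature $(p,q)$. As in \cite{FMZ2}, the Lyapunov spectrum of $H$ over $g_t$ then consists of $p-q$ zeros and $\pm\lambda_1,\dots,\pm\lambda_q$, where $\lambda_1\ge\dots\ge\lambda_q\ge0$. We write $\Sigma_k=\lambda_1+\dots+\lambda_k$.

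\subsection{The Hodge product}
We split vectors of $\C^n=\C^p\oplus\C^q$ as $u=(u_+,u_-)$, and we use a Hermitian product that is linear in its first argument. Let $x\in\C^n$ have coordinates $x_j=\sqrt{|b_j|}$, and let $y=(x_+,-x_-)$. Thus $|x_\pm|=1$ and $b_j=x_jy_j$.

Let $G$ be the Green function of $T$ with mean zero, $\Delta G=2\pi(\delta_0-1)$. The function $\exp\sum a_jG(z-z_j)$ is the modulus of a multivalued holomorphic function $U$. Its monodromy is unitary and agrees with $\rho$ around the $z_j$. So there is $\kappa\in\C$, unique modulo $\pi\Lambda$, such that $W=Ue^{\kappa\bar z-\bar\kappa z}$ has monodromy $\rho$. We have
\begin{equation}\label{eq:W}
d\log W=2\sum_ja_jG_z(z-z_j)\,dz+\kappa\,d\bar z-\bar\kappa\,dz\,.
\end{equation}
Let $W_j$ be the limit of $W/(z-z_j)^{a_j}$ at $z_j$. Its phase depends on a choice of branch. Let $r<1$ be one third of the least distance between distinct points of $Z+\Lambda$. The function $\log r$ is $\mu$-integrable.

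From now on $\kappa\notin\pi\Lambda$. By Lemma~\ref{lm:W} below, this excludes an $\SL$-invariant set of measure zero. Define the Kronecker functions $K_1,K_2$ on $T$ by
$$
(\partial_{\bar z}+\kappa)K_1=\pi\delta_0\,,\qquad(\partial_{\bar z}+\kappa)K_2=K_1\,.
$$
Then $K_1\sim1/z$ at $0$, and $K_2-\bar zK_1$ is smooth near $0$. We denote its value there by $K_2(0)$. The means of $K_1$ and $K_2$ are $\pi/\kappa$ and $\pi/\kappa^2$. On distributions of mean zero the elliptic operator $\partial_{\bar z}+\kappa$ is invertible also at $\kappa=0$. Hence, for small $\kappa$ and for $\Lambda$ in a compact set,
\begin{equation}\label{eq:K}
K_1(z)=\frac\pi\kappa+O\Big(\frac1{\operatorname{dist}(z,\Lambda)}\Big),\qquad
K_2(z)=\frac\pi{\kappa^2}+O(1)\,.
\end{equation}

Call a holomorphic $\rho$-valued form $\phi\,dz$ on $T\setminus Z$ \emph{logarithmic} if $\phi/(z-z_j)^{a_j-1}$ is holomorphic at each $z_j$. These are the forms with
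\begin{equation}\label{eq:log}
\phi=W\sum_jx_ju_jK_1(z-z_j),\qquad u\in\C^n.
\end{equation}
The leading term of $\phi$ at $z_j$ is $x_j\hat u_j(z-z_j)^{a_j-1}$, where $\hat u_j=W_ju_j$.

\begin{lemma}\label{lm:log}
Every class $c\in H$ has a unique logarithmic representative, and $H^{1,0}=\{u_-=0\}$. Let $\phi^\flat$ be obtained from $\phi$ by subtracting its leading term on each disc $|z-z_j|<r$. Then
\begin{equation}\label{eq:Q}
Q(c,c)=r^{2S/p}|\hat u_+|^2-r^{-2S/q}|\hat u_-|^2+\frac S\pi\int_T|\phi^\flat|^2 .
\end{equation}
\end{lemma}

\begin{proof}
In a coordinate centred at $z_j$ write $\phi=\sum_{m\ge0}\phi_mz^{a_j+m-1}$. Its only $\rho$-valued primitive on the punctured disc is $\psi=\sum\phi_mz^{a_j+m}/(a_j+m)$. If $\phi\,dz$ has a global primitive $\psi$, then $\psi/W$ is bounded and is killed by $\partial_{\bar z}+\kappa$, so it vanishes. The $n$-dimensional space \eqref{eq:log} therefore maps isomorphically onto $H$. The square integrable forms are those with $u_-=0$.

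To compute $Q$, subtract from $\phi\,dz$ the differential of a cutoff of $\psi$ in each disc. By Stokes' theorem the disc contributes to $\frac i2\int c\wedge\bar c$ the amount
$$
\frac i2\oint\psi\,d\bar\psi=\pi\sum_{m\ge0}\frac{|\phi_m|^2r^{2(a_j+m)}}{a_j+m}\,.
$$
The terms with $m\ge1$ add up to the integral of $|\phi^\flat|^2$ over the disc.
\end{proof}

Let $\omega_1,\dots,\omega_p$ be the basis of $H^{1,0}$ dual to $\hat u_1,\dots,\hat u_p$. Define
$$
\ev_+c=\big(Q(c,\omega_j)\big)_{j\le p}\in\C^p,\qquad \ev_-c=\hat u_-\in\C^q .
$$
These maps are well defined up to diagonal unitary matrices. They vanish on $H^{0,1}$ and on $H^{1,0}$ respectively, and
\begin{equation}\label{eq:ev}
|\ev_+c|\ge r^S\|c^{1,0}\|,\qquad|\ev_-c|\ge r^S\|c^{0,1}\|\,.
\end{equation}
The second inequality is \eqref{eq:Q} applied to $c^{0,1}$. The first is dual to the bound $|\hat u_+|\le r^{-S}\|c\|$ on $H^{1,0}$, which also follows from \eqref{eq:Q}.

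\subsection{The Gauss--Manin connection}\label{ss:GM}
We differentiate along two kinds of deformation. A \emph{linear} one replaces $z$ by $z+\epsilon V$, where $V=\beta\bar z+\gamma z$. The flow $g_t$ has $(\beta,\gamma)=(1,0)$, and $h_s$ has $(\beta,\gamma)=(i/2,-i/2)$. The other kind is the horizontal motion of one point $z_m$ with unit speed.

\begin{lemma}\label{lm:GM}
Along a linear deformation, the coordinates of a parallel class satisfy
\begin{equation}\label{eq:GM}
\dot{\hat u}_j=\beta S\,W_jy_j\sum_lK_2(z_j-z_l)x_lu_l-\gamma a_j\hat u_j\,.
\end{equation}
Along the motion of $z_m$ they satisfy
\begin{equation}\label{eq:rel}
\begin{aligned}
\dot{\hat u}_j&=-S\,W_jy_jK_1(z_j-z_m)x_mu_m\qquad(j\ne m),\\
\dot{\hat u}_m&=S\,W_my_m\sum_{l\ne m}K_1(z_m-z_l)x_lu_l\,.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The derivative of the logarithmic representative is exact, say $d\psi$. For a linear deformation it equals $\dot\phi\,dz+d(V\phi)$ in a coordinate centred at $z_j$. Thus $\partial_{\bar z}\psi=\beta\phi$, and $\psi-V\phi$ is holomorphic near $z_j$ with leading term $x_j\dot{\hat u}_jz^{a_j}/a_j$. In particular $\psi/W$ is bounded, and so
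$$
\psi=\beta W\sum_lx_lu_lK_2(z-z_l)\,.
$$
Comparing leading terms gives \eqref{eq:GM}.

For the motion of $z_m$ the function $\psi$ is holomorphic. The expression $x_j\dot{\hat u}_jz^{a_j}/a_j$ is the leading term of $\psi$ when $j\ne m$, and of $\psi+\phi$ when $j=m$. Hence $\psi=-Wx_mu_mK_1(z-z_m)$, which gives \eqref{eq:rel}.
\end{proof}

\begin{lemma}\label{lm:W}
Let $\Lambda$ stay in a compact set. Along $g_t$ and $h_s$ one has $\dot\kappa=\beta\bar\kappa+\gamma\kappa$ and $\dot W_j/W_j=O(S)$. Along the motion of $z_m$ one has
$$
\dot\kappa=\pi a_m\,,\qquad \dot W_j/W_j=\delta_{jm}(\kappa-\bar\kappa)+O(S/r)\,.
$$
The formulas for $\dot W_j/W_j$ hold up to a term independent of $j$.
\end{lemma}

\begin{proof}
Since $\rho$ is fixed, the derivative of \eqref{eq:W} must be exact. Consider first $g_t$ or $h_s$, and pull everything back to a fixed torus. The form $2G_z\,dz$ has mean zero, and away from $0$ its differential is a fixed multiple of the area form. Its derivative is therefore closed and has mean zero. So it is the differential of a function, which equals $V/z$ plus a smooth function near $0$ and is thus bounded. Consequently the form $\kappa\,d\bar z-\bar\kappa\,dz$ does not change, and the derivative of $\log W$ is $O(S)$ up to a constant. This gives the first claim.

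For the motion of $z_m$ we use $G_{z\bar z}=-\pi/2$. The derivative of \eqref{eq:W} is
$$
-2a_m\,dG_z(z-z_m)+(\dot\kappa-\pi a_m)\,d\bar z-(\dot{\bar\kappa}-\pi a_m)\,dz\,.
$$
Hence $\dot\kappa=\pi a_m$, and the derivative of $\log W$ is $-2a_mG_z(z-z_m)$ up to a constant. At the moving point $z_m$ one has to add the value of \eqref{eq:W} on the horizontal unit vector.
\end{proof}

\subsection{Variational formulas}
The Teichm\"uller disc through a point of $\cM$ is parametrized by $|\beta|<1$, with flat coordinate $(z+\beta\bar z)/\sqrt{1-|\beta|^2}$. Its Laplacian, for curvature $-4$, is $\triangle=4(1-|\beta|^2)^2\partial_\beta\partial_{\bar\beta}$. The $P$-orbit of the point projects bijectively onto the disc, and $g_th_s$ corresponds to $s+ie^{-2t}$ in the half-plane model. If $\cL$ and $\cU$ are the derivatives along $g_t$ and $h_s$, it follows that
\begin{equation}\label{eq:lap}
\triangle=\cL^2+2\cL+4\,\cU^2 .
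\end{equation}

Equation \eqref{eq:GM} is valid for any covolume and is complex linear in $(\beta,\gamma)$. So the leading coefficients of a parallel class, taken with respect to $z+\beta\bar z$, are holomorphic in $\beta$. After normalizing the area we find, for parallel $c$:
\begin{equation}\label{eq:hol}
\begin{aligned}
&(1-|\beta|^2)^{S/2q}\ev_-c\quad\text{is holomorphic in }\beta,\\
&(1-|\beta|^2)^{S/2p}\ev_+c\quad\text{is antiholomorphic in }\beta.
\end{aligned}
\end{equation}

Let $B:H^{1,0}\to H^{0,1}$ be the second fundamental form in the direction $\partial_\beta$, and let $\|B\|$ be its Hilbert--Schmidt norm. Let $\cG_k\to\cM$ be the bundle of $Q$-isotropic subspaces $E\subset H$ of dimension $k\le q$. We write $\|E\|$ for the Hodge norm of the exterior product of a parallel basis of $E$, and $|\ev_\pm E|$ for the norm of its image. Let $\varphi_+$ and $\varphi_-$ be the logarithms of $|\det\ev_+|$ on $H^{1,0}$ and of $|\det\ev_-|$ on $H^{0,1}$. The first identity below is the Hermitian version of Forni's formula \cite{Forni,FMZ}.

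\begin{lemma}\label{lm:var}
Let $\Pi_+$ and $\Pi_-$ be the orthogonal projections onto the images of $E$ in $H^{1,0}$ and in $H^{0,1}$. Then
\begin{align}
\tfrac12\triangle\log\|E\|&=\Phi(E):=\|B\|^2-\|(1-\Pi_-)B(1-\Pi_+)\|^2,\label{eq:Phi}\\
\tfrac12\triangle\varphi_\pm&=S-\|B\|^2.\label{eq:det}
\end{align}
The norm $\|B\|$ and the derivatives of $\log\|E\|$ of orders one and two along $P$ are bounded.
\end{lemma}

\begin{proof}
Write $c=(c_+,c_-)$ in the Hodge decomposition at $\beta=0$. At $\beta$, the space $H^{1,0}$ is the graph of a strict contraction $Y(\beta)=\beta B+O(\beta^2)$, holomorphic in $\beta$, and
$$
\|c^{0,1}\|^2=\big\langle(1-YY^*)^{-1}(c_--Yc_+),\,c_--Yc_+\big\rangle .
$$
On $E$ one has $\|c\|^2=2\|c^{0,1}\|^2$. The coefficient of $|\beta|^2$ in the logarithm of the Gram determinant of $E$ is $\|B\Pi_+\|^2+\|\Pi_-B\|^2-\|\Pi_-B\Pi_+\|^2$. This is \eqref{eq:Phi}. By \eqref{eq:hol}, each of $\varphi_\pm$ differs by a harmonic function from
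$$
\tfrac12\log\det(1-YY^*)-\tfrac S2\log(1-|\beta|^2)\,,
$$
which gives \eqref{eq:det}. The bounds are Cauchy's estimates for $Y$.
\end{proof}

\section{The Kontsevich--Zorich exponents}

\subsection{Formulas for partial sums}

\begin{lemma}\label{lm:nu}
For each $k\le q$ there is a probability measure $\nu$ on $\cG_k$ which projects to $\mu$, is invariant under $P\ltimes\R^n$, and satisfies $\Sigma_k=\int\Phi\,d\nu$.
\end{lemma}

\begin{proof}
Let $V_>\subset V_\ge$ be the sums of the Oseledets subspaces with exponents $>\lambda_k$ and $\ge\lambda_k$. They are determined by growth rates as $t\to-\infty$. Let $h$ belong to the group generated by $h_s$ and the horizontal motions. Then $g_thg_{-t}$ tends to the identity as $t\to-\infty$. Comparing norms at the times when the backward orbit returns to a compact set, we see that parallel transport by $h$ preserves $V_>$ and $V_\ge$ almost everywhere.

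There exist isotropic $k$-planes $E$ with $V_>\subset E\subset V_\ge$. Indeed, if $\lambda_k>0$, then $V_\ge$ is isotropic. If $\lambda_k=0$, then $V_>$ is isotropic and $V_\ge$ is its $Q$-orthogonal. The probability measures over $\mu$ carried by such planes form a nonempty compact convex set. The solvable group $P\ltimes\R^n$ acts on it by continuous affine maps, so it fixes some $\nu$.

Every such plane grows at the rate $\Sigma_k$. By the ergodic theorem, $\Sigma_k=\int\cL\log\|E\|\,d\nu$. Now integrate \eqref{eq:lap} applied to $\log\|E\|$. The terms with $\cL^2$ and $\cU^2$ are bounded derivatives of bounded functions on $\cG_k$, so their integrals vanish.
\end{proof}

The functions $\varphi_\pm$ are controlled on one side only. The next lemma is enough for them.

\begin{lemma}\label{lm:stokes}
Let $\nu$ be a $P$-invariant probability measure, and let $f$ be a measurable function which is smooth along $P$-orbits. If $\max(f,0)$ is integrable and $\triangle f$ is bounded below, then $\int\triangle f\,d\nu\le0$.
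\end{lemma}

\begin{proof}
Let $Mf$ be the mean of $f$ over the hyperbolic circle of radius one. It is an average of translates of $f$ by elements of $P$. By Green's formula, $Mf-f$ is a fixed positive multiple of an average of translates of $\triangle f$. Thus $Mf-f$ is bounded below, and its integral has the sign of $\int\triangle f\,d\nu$.

The function $f_m=\max(f,-m)$ is integrable, so $\int(Mf_m-f_m)\,d\nu=0$. The integrand is at least $Mf-f$ where $f\ge-m$, and it is nonnegative elsewhere. Let $m\to\infty$.
\end{proof}

\begin{corollary}\label{cor:total}
One has $\int\|B\|^2d\mu\le S$.
\end{corollary}

\begin{proof}
Apply the lemma to $-\varphi_-$, using \eqref{eq:ev} and \eqref{eq:det}.
\end{proof}

\subsection{Resonances}\label{ss:res}
Fix $p,q,k$ and let $S\to0$ along a sequence. Constants in this subsection may depend on $p$ and $q$. We look at the region where $\kappa$ has a representative of size $\sqrt S$, and we write
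$$
\kappa=\sqrt S\,w,\qquad w=\xi+i\eta\,.
$$
If $(\Lambda,w)$ is confined to a compact set and $S$ is small, this representative is unique. The coordinates $u$ of \eqref{eq:log} then identify $E$ with a point of the Grassmannian $\Gr_k(\C^n)$.

For fixed $(\Lambda,Z)$, the parameter $\kappa$ is uniformly distributed on a coset of $\frac\pi N\Lambda$ in the torus $\C/\pi\Lambda$ of area $\pi^2$. Since $1/N\le S=o(\sqrt S)$, the conditional law of $w$, divided by $S$, converges vaguely to $\pi^{-2}d\xi\,d\eta$. The convergence is uniform in $Z$ and locally uniform in $\Lambda$. After passing to a subsequence, the image of $\nu/S$ therefore converges vaguely to a measure $\hat\nu$ on the space of triples $(\Lambda,w,E)$ with $w\ne0$.

Define a nilpotent operator, a Hermitian form and a point of the upper half-plane by
$$
\nil u=\langle u,x\rangle\,y,\qquad Q_0(u,u)=|u_+|^2-|u_-|^2,\qquad
\zeta=\zeta_1+i\zeta_2=-\frac{\pi}{2\eta w}\,.
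$$
Here $\nil^2=0$ and $\zeta_2=\pi/(2|w|^2)$. Put $E^0=(1-i\zeta\nil)E$.

\begin{proposition}\label{pr:limit}
On each half-plane $\pm\eta>0$, the image of $\hat\nu$ under $(w,E^0)$ is a product $\pi^{-2}d\xi\,d\eta\times\sigma^\pm$. The probability measures $\sigma^\pm$ are carried by $Q_0$-isotropic planes and are invariant under all diagonal unitary matrices.
\end{proposition}

\begin{proof}
Keep $(\Lambda,w)$ in a compact set. If $r$ is bounded below, then $|W_j|\to1$. Moreover, by \eqref{eq:K}, $\sqrt S\,\phi^\flat-W\pi\langle u,x\rangle/w$ tends to zero in $L^2(T)$. So \eqref{eq:Q} converges uniformly to
\begin{equation}\label{eq:Qz}
Q_\zeta(u,u)=Q_0(u,u)+2\zeta_2|\langle u,x\rangle|^2=Q_0(u^0,u^0),
\end{equation}
where $u^0=(1-i\zeta\nil)u$. The set $\{r<\epsilon\}$ has rescaled mass $O(\epsilon^2)$. Hence $E^0$ is $Q_0$-isotropic $\hat\nu$-almost everywhere.

Next we combine Lemmas~\ref{lm:GM} and~\ref{lm:W} with \eqref{eq:K}. We omit scalar terms, which do not move $E$. Along $g_t$ and $h_s$,
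\begin{equation}\label{eq:lim1}
\dot w=\beta\bar w+\gamma w,\qquad\dot u=\frac{\pi\beta}{w^2}\,\nil u+O(S)u\,.
\end{equation}
Let $D_m$ be the projection on the $m$-th coordinate. When $z_m$ moves with speed $S^{-1/2}$,
\begin{equation}\label{eq:lim2}
\dot w=\pi b_m,\qquad
\dot u=\frac\pi w\,[D_m,\nil]u-2i\eta D_mu+O(\sqrt S/r)u\,.
\end{equation}
Take a smooth function of $(\Lambda,w,E)$ with compact support. Its derivative along each of these flows has $\nu$-integral zero. Divide this identity by $S$ and let $S\to0$. The error terms disappear, because $1/r$ is integrable in $Z$. So $\hat\nu$ is annihilated by the vector fields \eqref{eq:lim1} and \eqref{eq:lim2} without their error terms. These fields are complete on $\{\eta\ne0\}$, hence their flows preserve $\hat\nu$. Their components in $(w,E)$ do not involve $\Lambda$, so we may forget $\Lambda$.

Along $g_t$ one has $(\dot\xi,\dot\eta)=(\xi,-\eta)$, and along $h_s$ one has $(\dot\xi,\dot\eta)=(\eta,0)$. In both cases
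\begin{equation}\label{eq:zeta}
i\dot\zeta=\pi\beta/w^2,
\end{equation}
and therefore $\dot u^0=0$. Thus $P$ fixes $E^0$, and it acts transitively on each half-plane preserving area. This gives the product structure.

For the field \eqref{eq:lim2} put $c=i\zeta$. Then $\pi/w=2i\eta c$ and $\dot c=-2i\eta c^2b_m$. From $\nil D_m\nil=b_m\nil$ we get
\begin{align*}
(1-c\nil)D_m(1+c\nil)&=D_m+c[D_m,\nil]-c^2b_m\nil,\\
(1-c\nil)[D_m,\nil](1+c\nil)&=[D_m,\nil]-2cb_m\nil .
\end{align*}
Substitution into $\dot u^0=(1-c\nil)\dot u-\dot c\,\nil u^0$ leaves $\dot u^0=-2i\eta D_mu^0$. This flow translates $\xi$ and rotates the $m$-th coordinate of $u^0$. Hence $\sigma^\pm$ is invariant under that rotation.
\end{proof}

We put $\sigma=(\sigma^++\sigma^-)/2$.

\subsection{Evaluation of the second fundamental form}
The form $Q_\zeta$, the subspace $\{u_-=0\}$ and the parallel sections $u=(1+i\zeta\nil)u^0$ define a variation of Hodge structure over the upper half-plane. It is a nilpotent orbit. By \eqref{eq:zeta}, $\dot\zeta$ is complex linear in $\beta$ and $|\dot\zeta|=2\zeta_2|\beta|$. So in the limit $\triangle$ becomes $4\zeta_2^2\Delta$, where $\Delta$ is the Euclidean Laplacian in $\zeta$.

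For a function $f$ which is smooth on the closed upper half-plane and is $O(\log|\zeta|)$ at infinity, set
$$
I[f]=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{f(t)-f(0)}{t^2}\,dt-\frac{\partial f}{\partial\zeta_2}(0)\,.
$$

\begin{lemma}\label{lm:fatou}
Let $\Theta\ge0$ be a function on $\cG_k$. Suppose that in the region of \S\ref{ss:res} it is given by a fixed continuous function of $E$, of the $|W_j|$, and of the matrices of $Q$ and of equation \eqref{eq:GM} in the coordinates $u$. Suppose that its value on the nilpotent orbit is $\frac12\triangle f_{E^0}(\zeta)$, with $f_{E^0}$ as above. Then
$$
\liminf\frac1S\int\Theta\,d\nu\ \ge\ \int I[f_{E^0}]\,d\sigma(E^0)\,.
$$
\end{lemma}

\begin{proof}
The listed data converge uniformly when $(\Lambda,w)$ stays in a compact set and $r$ is bounded below. As $\Theta\ge0$, the left side is at least $\int\frac12\triangle f\,d\hat\nu$. The map $w\mapsto\zeta$ takes each half-plane $\pm\eta>0$ bijectively onto the upper half-plane, with
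$$
d\xi\,d\eta=\frac{\pi}{4\zeta_2|\zeta|^2}\,d\zeta_1d\zeta_2\,.
$$
By Proposition~\ref{pr:limit}, the last integral is the $\sigma$-average of
$$
\frac1\pi\int\Delta f\,\frac{\zeta_2}{|\zeta|^2}\,d\zeta_1d\zeta_2\,.
$$
This equals $I[f]$. To see it, apply Green's identity on the half-disc of radius $\varrho$ to $f$ and the harmonic function $\zeta_2(|\zeta|^{-2}-\varrho^{-2})$. The outer arc contributes $O(\log\varrho/\varrho)$. Since $\Delta f\ge0$, we may let $\varrho\to\infty$ by monotone convergence.
\end{proof}

A $Q_0$-isotropic plane $E^0$ has a basis $(e_l^+,e_l^-)$, $1\le l\le k$, in which each of the families $(e_l^\pm)$ is orthonormal. Define $s^\pm\in\C^k$ by $s_l^\pm=\langle e_l^\pm,x_\pm\rangle$, and put
$$
s=s^++s^-,\qquad A_\pm=|s^\pm|^2,\qquad R=\Re\langle s^+,s^-\rangle,
$$
\begin{equation}\label{eq:J}
J=\sqrt{(1+R)^2-(1-A_+)(1-A_-)}\,.
\end{equation}
The numbers $A_\pm$, $R$, $J$ depend only on $E^0$. The invariance of $\sigma$ gives
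\begin{equation}\label{eq:means}
\int A_+\,d\sigma=\frac kp,\qquad\int A_-\,d\sigma=\frac kq,\qquad\int R\,d\sigma=0\,.
\end{equation}

On the nilpotent orbit, $\ev_-$ is the second component of $(1+i\zeta\nil)u^0$. By \eqref{eq:Qz}, $\ev_+$ is the first component of $(1+i\bar\zeta\nil)u^0$. So $\ev_-E$ and $\ev_+E$ have the bases
\begin{equation}\label{eq:bases}
e_l^--i\zeta s_lx_-\qquad\text{and}\qquad e_l^++i\bar\zeta s_lx_+\,.
\end{equation}

\begin{lemma}\label{lm:I}
On the nilpotent orbit,
$$
I\big[\log\|E\|\big]=J-R,\qquad I\big[\log|\ev_\pm E|\big]=J-R-A_\pm\,.
$$
Moreover $\|B\|^2=\frac12\triangle f$ for $f=-\frac12\log(1+2\zeta_2)$, and $I[f]=1$.
\end{lemma}

\begin{proof}
On $E$ we have $|u_-|\ge|u_+|$ by \eqref{eq:Qz}. So $\log|\ev_-E|$ is smooth on the closed half-plane and is $O(\log|\zeta|)$. Let $\alpha=\langle s,s^-\rangle$, so that $\Re\alpha=R+A_-$. The Gram determinant of the first basis in \eqref{eq:bases} is
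$$
|1-i\zeta\alpha|^2+|\zeta|^2|s|^2(1-A_-)\,.
$$
Expanding $|s|^2=A_++A_-+2R$ gives $(\Re\alpha)^2+|s|^2(1-A_-)=J^2$. Hence for real $\zeta=t$ the determinant is $|1+t(\Im\alpha+iJ)|^2$. For any $c\in\C$ one has $\mathrm{p.v.}\int\log|1+tc|\,dt/t^2=\pi|\Im c|$. The normal derivative of $\log|\ev_-E|$ at $0$ is $\Re\alpha$. This proves the formula for $\ev_-$. The case of $\ev_+$ is symmetric.

Minimizing \eqref{eq:Qz} over $u_+$ gives
\begin{equation}\label{eq:quot}
\|c^{0,1}\|^2=|u_-|^2-\frac{2\zeta_2}{1+2\zeta_2}\,|\langle u_-,x_-\rangle|^2 .
\end{equation}
Thus $\log\|E\|-\log|\ev_-E|$ is smooth, is $O(\log|\zeta|)$, and is constant on the real axis. Its normal derivative at $0$ is $-A_-$. This gives the formula for $\|E\|$. Finally, the metric \eqref{eq:quot} on $H/H^{1,0}$ has determinant $(1+2\zeta_2)^{-1}$, and its curvature is $\|B\|^2$ as in the proof of Lemma~\ref{lm:var}.
\end{proof}

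\begin{theorem}\label{th:limit}
Along the subsequence chosen in \S\ref{ss:res},
$$
\frac1S\int\|B\|^2d\mu\to1\qquad\text{and}\qquad\frac{\Sigma_k}S\to\int J\,d\sigma\,.
$$
\end{theorem}

\begin{proof}
Both $\Phi$ and $\|B\|^2-\Phi$ are nonnegative by \eqref{eq:Phi}. Up to sign, $B$ is the map $H^{1,0}\to H/H^{1,0}$ induced by \eqref{eq:GM}, so Lemma~\ref{lm:fatou} applies to both. Together with Lemma~\ref{lm:I} and \eqref{eq:means} it gives
\begin{align*}
\liminf\frac1S\int\Phi\,d\nu&\ge\int J\,d\sigma,\\
\liminf\frac1S\int(\|B\|^2-\Phi)\,d\nu&\ge1-\int J\,d\sigma .
\end{align*}
By Corollary~\ref{cor:total}, the two quantities under the $\liminf$ add up to at most $1$. Hence each converges to its lower bound. It remains to use Lemma~\ref{lm:nu}.
\end{proof}

\section{Nearly degenerate Kontsevich--Zorich spectrum}

We do not know the measure $\sigma$. In this section we show that its invariance under diagonal matrices determines all but the first few exponents. One further property of $\sigma$ determines those as well.

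\subsection{Partial sums}\label{ss:sums}
Put
$$
\Psi(k)=\sqrt{\frac{k(n-k)}{pq}}=\sqrt{1-\Big(1-\frac kp\Big)\Big(1-\frac kq\Big)}\,.
$$
This is the value of \eqref{eq:J} at the means \eqref{eq:means}.

\begin{theorem}\label{th:sums}
There is an absolute constant $C$ such that, for all $1\le k\le q\le p$,
$$
\limsup_{S\to0}\Big|\frac{\lambda_1+\dots+\lambda_k}{S}-\Psi(k)\Big|
\le\frac Ck\min\big(\Psi(k),\,1-\Psi(k)\big)\,.
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{th:limit}, every limit point of $\Sigma_k/S$ has the form $\int J\,d\sigma$. By Proposition~\ref{pr:limit} we may first average $J$ over diagonal unitary matrices. Lemma~\ref{lm:phases} gives the stated bound for this average, whatever the plane $E^0$ is.
\end{proof}

\subsection{The top of the spectrum}
For bounded $k$ the average of $J$ does depend on $E^0$: it detects whether $E^0$ is concentrated on a few coordinates. We now exclude such concentration. For a subspace of $\C^p$ or $\C^q$ with orthogonal projection $\Pi$, let $F=\sum_j\Pi_{jj}^2$. Let $F_\pm(\zeta)$ be the value of $F$ on $\ev_\pm E$ along the nilpotent orbit.

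\begin{lemma}\label{lm:stat}
One has $\int I[F_\pm]\,d\sigma\ge0$.
\end{lemma}

\begin{proof}
We treat the sign $-$. For the other sign, replace $q$ by $p$ and holomorphic by antiholomorphic. The function $F$ is smooth on $\Gr_k(\C^q)$ and is invariant under diagonal unitary matrices. The Levi form of the logarithm of the norm of a decomposable $k$-vector is a K\"ahler form on $\Gr_k(\C^q)$. Choose $\epsilon>0$, independent of $S$, so that this form dominates the Levi form of $\epsilon F$. By \eqref{eq:hol}, the function $f=\log|\ev_-E|-\epsilon F(\ev_-E)$ satisfies
$$
\tfrac12\triangle f=\frac{kS}q+\Theta,\qquad\Theta\ge0\,.
$$
Here $\Theta$ is a fixed Hermitian form evaluated on the derivative of the subspace $\ev_-E$. So Lemma~\ref{lm:fatou} applies to it.

The difference $f-\log\|E\|-\varphi_-$ is a function on $\cG_k$. By \eqref{eq:ev}, all singular values of $\ev_-$ on $H^{0,1}$ are at least $r^S$. So this function is at most a constant plus $q|\log r|$. Its Laplacian is bounded below. Lemmas~\ref{lm:stokes}, \ref{lm:var} and~\ref{lm:nu} give
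$$
\frac{kS}q+\int\Theta\,d\nu\le\Sigma_k+S-\int\|B\|^2d\mu\,.
$$
Divide by $S$ and pass to the limit. Lemmas~\ref{lm:fatou} and~\ref{lm:I} and Theorem~\ref{th:limit} yield
$$
\frac kq+\int\big(J-R-A_--\epsilon I[F_-]\big)\,d\sigma\le\int J\,d\sigma\,.
$$
The claim follows from \eqref{eq:means}.
\end{proof}

\begin{proposition}\label{pr:deloc}
One has $\int F_\pm(0)\,d\sigma\le C_k\,q^{-1/4}$, where $C_k$ depends only on $k$.
\end{proposition}

\begin{proof}
Again we treat the sign $-$. The other case is the same with $p\ge q$ in place of $q$. Choose the basis of $E^0$ so that $s=(|s|,0,\dots,0)$. Write $e=e_1^-$, and let $\Pi$ be the projection on the span of the $e_l^-$. Let $x'$ be the component of $x_-$ orthogonal to $e_2^-,\dots,e_k^-$. With $\tau=|s|\zeta$, formula \eqref{eq:bases} gives $F_-(\zeta)=\tilde F(\tau)$, where
$$
\tilde F(\tau)=\sum_j\Big(\Pi_{jj}-|e_j|^2+\frac{|e_j-i\tau x'_j|^2}{|e-i\tau x'|^2}\Big)^2 .
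$$
By homogeneity, $I[F_-]=|s|\,I[\tilde F]$.

Put $\theta=q^{-1/4}+\sqrt{A_-}$. Each of $\|x'\|_{\ell^4}$, $|\langle e,x'\rangle|$ and $1-|x'|$ is at most $\theta$. Hence $\tilde F$ differs by $O_k(\theta)$ from
$$
F_0(\tau)=\sum_j\Big(\Pi_{jj}-\frac{|\tau|^2}{1+|\tau|^2}\,|e_j|^2\Big)^2,
$$
both uniformly in $\tau$ and in the $C^2$ norm on $|\tau|\le1/2$. (If $\theta\ge1/2$, this only says that both functions are bounded in these norms.) These two norms control $I$. Since $|e_j|^2\le\Pi_{jj}$, for real $t$ we have
$$
F_0(t)-F_0(0)\le-\frac{t^2}{1+t^2}\sum_j\Pi_{jj}|e_j|^2 .
$$
The normal derivative of $F_0$ at $0$ vanishes. The vector $v=|s|e$ equals $\sum_l\bar s_le_l^-$ in any admissible basis. We conclude that
\begin{equation}\label{eq:drift}
I[F_-]\le-\sum_j\Pi_{jj}\frac{|v_j|^2}{|s|}+C_k|s|\theta\,.
\end{equation}

Now average over diagonal unitary matrices, and denote the average by $\E$. Equivalently, fix $E^0$ and give the coordinates of $x$ independent uniform phases. Put $\delta^2=1/p+1/q$. The vector $s$ has covariance $\delta^2\operatorname{Id}$, so $\E|s|\le\sqrt k\,\delta$ and $\E|v_j|^2=\delta^2\Pi_{jj}$. A linear combination of independent uniform phases satisfies $\E|v_j|^4\le2(\E|v_j|^2)^2$, and hence $(\E|v_j|)^2\ge\frac12\E|v_j|^2$. By the Cauchy--Schwarz inequality,
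$$
\E\frac{|v_j|^2}{|s|}\ge\frac{(\E|v_j|)^2}{\E|s|}\ge\frac{\delta\,\Pi_{jj}}{2\sqrt k},
\qquad\E|s|\theta\le\sqrt k\,\delta\Big(q^{-1/4}+\sqrt{k/q}\Big).
$$
Integrate \eqref{eq:drift} against $\sigma$ and use Lemma~\ref{lm:stat}.
\end{proof}

\begin{corollary}\label{cor:top}
For each fixed $k$,
$$
\lim_{q\to\infty}\ \sup_{p\ge q}\ \limsup_{S\to0}\
\Big|\frac{\lambda_1+\dots+\lambda_k}{S\sqrt{1/p+1/q}}-\frac{\Gamma(k+\frac12)}{\Gamma(k)}\Big|=0\,.
$$
\end{corollary}

\begin{proof}
From \eqref{eq:J}, $J^2=|s|^2-(A_+A_--R^2)$. So $0\le|s|-J\le\sqrt{A_+A_-}$, and the mean of the right side is at most $k/\sqrt{pq}=o(\delta)$.

Under random phases, $s/\delta$ is a sum of $n$ independent vectors in $\C^k$, each invariant in law under multiplication by unit scalars. The total covariance is the identity. The sum of the fourth powers of their norms is at most $F_+(0)+F_-(0)$, which tends to zero in $\sigma$-probability by Proposition~\ref{pr:deloc}. By Lyapunov's central limit theorem, $s/\delta$ converges in law to a standard complex Gaussian vector. It is bounded in $L^2$, so its mean norm converges as well. The mean norm of the Gaussian vector is $\Gamma(k+\frac12)/\Gamma(k)$. Now apply Theorem~\ref{th:limit}.
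\end{proof}

\subsection{Individual exponents}\label{ss:main}

\begin{theorem}\label{th:main}
Let $\lambda_1\ge\dots\ge\lambda_q$ be the top exponents of the subbundle $H$ with parameters $(p,q,S)$, and let $L_k$ be given by \eqref{eq:main}. Then
$$
\lim_{q\to\infty}\ \sup_{p\ge q}\ \limsup_{S\to0}\ \max_{1\le k\le q}\
\Big|\frac{\lambda_k}{S\,L_k}-1\Big|=0\,.
$$
Moreover, there is an absolute constant $C$ such that for all $1\le k\le q\le p$,
\begin{equation}\label{eq:bulk}
\limsup_{S\to0}\Big|\frac{\lambda_k}{S\,L_k}-1\Big|\le\frac C{\sqrt k}\,.
\end{equation}
\end{theorem}

\begin{proof}
We begin with \eqref{eq:bulk}. Pass to a sequence along which $\lambda_j/S\to\ell_j$ for every $j$. Put $\epsilon_0=0$ and
$$
\epsilon_j=|\ell_1+\dots+\ell_j-\Psi(j)|,\qquad
\psi_j=\Psi(j)-\Psi(j-1)=\frac{n+1-2j}{pq\,(\Psi(j)+\Psi(j-1))}\,.
$$
By Stirling's formula, $\psi_k=L_k(1+O(1/k))$. Let
$$
m=\min(k,\,q+1-k),\qquad l=\big\lceil m/(2\sqrt k)\big\rceil .
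$$
Then $0\le k-l$ and $k+l-1\le q$. As $n+1-2k\ge m$, we have $\psi_j=\psi_k(1+O(|j-k|/m))$ for $|j-k|\le l-1$.

We claim that $\epsilon_j=O(m\psi_k/k)$ for $k-l\le j\le k+l-1$. The nonzero $j$ in this range satisfy $j\ge k/4$. If $k\le q/2$, then $m=k$, and Theorem~\ref{th:sums} gives $\epsilon_j\le C\Psi(j)/j=O(\psi_k)$. If $k>q/2$, then $q-j\le2m$ and $p-j\le2(n+1-2k)$, and Theorem~\ref{th:sums} gives
$$
\epsilon_j\le\frac Cj\cdot\frac{(p-j)(q-j)}{pq}=O(m\psi_k/k)\,.
$$

The $\ell_j$ are nonincreasing, so
$$
\frac{\ell_k+\dots+\ell_{k+l-1}}l\le\ell_k\le\frac{\ell_{k-l+1}+\dots+\ell_k}l\,.
$$
Therefore
$$
\frac{\ell_k}{\psi_k}=1+O\Big(\frac{l-1}m+\frac m{kl}\Big)=1+O(k^{-1/2})\,,
$$
which is \eqref{eq:bulk}.

In view of \eqref{eq:bulk}, it suffices to prove the first statement for each fixed $k$. This follows from Corollary~\ref{cor:top} for $k$ and $k-1$. Indeed,
$$
\frac{\Gamma(k+\frac12)}{\Gamma(k)}-\frac{\Gamma(k-\frac12)}{\Gamma(k-1)}=\frac{\Gamma(k-\frac12)}{2\,\Gamma(k)}\,,
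$$
where the second term is zero for $k=1$. The number $L_k$ is asymptotic to the right side multiplied by $\sqrt{1/p+1/q}$.
\end{proof}

For cyclic covers of the sphere with four branch points the exponents are piecewise linear functions of the angles, with rational coefficients \cite{EKZcyc}. No formula of this kind exists for our subbundles.

\begin{corollary}\label{cor:alg}
No function of $(q,S)$ which is semialgebraic over $\Q$ agrees with $\lambda_1$ for all $p=q\ge1$ and all rational $0<S<1/2$.
\end{corollary}

\begin{proof}
Suppose that $f$ is such a function. By the Tarski--Seidenberg theorem, the iterated limit $\lim_{q\to\infty}\lim_{S\to0}\sqrt q\,f(q,S)/S$ is infinite or algebraic. By Theorem~\ref{th:main} it equals $\sqrt{\pi/2}$.
\end{proof}

Our proof requires $S$ to be small in terms of $p$ and $q$, so that resonances occur one at a time. We do not know whether this is necessary.

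\begin{problem}
Let $p/q$ and $k/q$ have positive finite limits as $q\to\infty$. Is $\lambda_1+\dots+\lambda_k$ asymptotic to $S\,\Psi(k)$ whenever the angles $S/q$ tend to zero, even if $S$ is large?
\end{problem}

\appendix

\section{Averaging over phases}\label{app:phases}

\begin{lemma}\label{lm:phases}
Let $E^0$ be a $Q_0$-isotropic $k$-plane, and let $\E$ denote the average over its images under diagonal unitary matrices. With $\Psi=\Psi(k)$ and an absolute constant $C$,
$$
|\E J-\Psi|\le\frac Ck\min(\Psi,1-\Psi)\,.
$$
\end{lemma}

\begin{proof}
Fix $E^0$ and give the coordinates of $x$ independent uniform phases. Let $\Pi$ be the projection on the span of the $e_l^+$. Then $A_+=\langle\Pi x_+,x_+\rangle$ has mean $k/p$ and variance
$$
p^{-2}\sum_{j\ne l}|\Pi_{jl}|^2\le\min(k,p-k)/p^2 .
$$
The same holds for $A_-$ with $q$, and $A_+,A_-\in[0,1]$ are independent. Hence $D=(1-A_+)(1-A_-)$ has mean $\bar D=1-\Psi^2$, and
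\begin{equation}\label{eq:var}
\Var D\le\min\big(2k/q^2,\ 2\bar D/q,\ 3\bar D^2\big)\,.
\end{equation}
Changing the sign of $x_+$ shows that $(D,R)$ and $(D,-R)$ have the same law. One has $\E R^2=k/(2pq)$. Hoeffding's inequality in the phases of $x_+$ gives $\mathbb P(|R|>t)\le2e^{-pt^2/2}$. We also use the elementary bound
\begin{equation}\label{eq:sqrt}
\Big|J-c-\frac{J^2-c^2}{2c}\Big|\le\frac{(J^2-c^2)^2}{2c^3}\qquad(c>0).
\end{equation}

Suppose that $k\le q/2$. Then $k/q\le\Psi^2\le3/4$. The variable $J^2-\Psi^2=\bar D-D+2R+R^2$ has mean and mean square $O(k/q^2)$. By \eqref{eq:sqrt} with $c=\Psi$,
$$
|\E J-\Psi|=O\big(k/(q^2\Psi^3)\big)=O(\Psi/k)\,.
$$

Suppose that $q/2<k<q$. Then $p^{-2}\le\bar D\le1/2$, and it suffices to prove the bound $O(\bar D/q)$. The event $|R|>1/10$ has probability $O(p^{-3})=O(\bar D/q)$, and $J\le2$, so we may ignore it. Otherwise $c=\sqrt{(1+R)^2-\bar D}$ is at least $1/2$, and
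$$
c=\Psi+R/\Psi+O(\bar DR^2),\qquad1/c=1/\Psi-R/\Psi^3+O(R^2)\,.
$$
By \eqref{eq:sqrt}, up to terms which are odd in $R$,
$$
J=\Psi+\frac{\bar D-D}{2\Psi}+O\big((D-\bar D)^2+\bar DR^2+|D-\bar D|R^2\big)\,.
$$
By \eqref{eq:var} and $\E R^4=O(p^{-2})$, the error term has mean $O(\bar D/q)$.

Finally, if $k=q$, then $A_-=1$ and $J=1+R$. So $\E J=1=\Psi$.
\end{proof}

\section{Irreducibility of the monodromy}\label{app:irr}

The following fact is not used in the proofs above. It shows that the exponents do not come from a flat splitting of $H$.

\begin{lemma}
For $n\ge3$ the monodromy of $H$ over $\cM$ is irreducible.
\end{lemma}

\begin{proof}
We argue as in genus zero \cite{DM,McM}. Choose a point of $\cM$ at which $z_1,\dots,z_n$ lie on a closed geodesic of $T$ and $\rho$ is nontrivial on the complementary annulus. The annulus has no twisted homology. So the $n$ arcs between consecutive points define, by duality, a basis $\delta_1,\dots,\delta_n$ of $H$. Consecutive arcs share exactly one endpoint, so $Q(\delta_j,\delta_{j+1})\ne0$.

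The Dehn twist around the $j$-th arc is a loop in $\cM$. It acts by $c\mapsto c+t_jQ(c,\delta_j)\delta_j$ with $t_j\ne0$. A nonzero invariant subspace is not orthogonal to all the $\delta_j$, so it contains one of them. It then contains the next one, and hence all of them.
\end{proof}

\end{document}
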